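# Counting sheets: short proofs of the Pervova–Petronio obstructions to branched coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pervova and Petronio proved that if a branched covering of the sphere by the sphere has degree $d$, and $k$ divides all local degrees over two points, then every other local degree is at most $d/k$. We prove this by colouring the $d$ points of one fibre with winding numbers modulo $k$. The proof uses no induction, no complex structure and no factorization of the covering. The same count gives their two other divisibility obstructions. We also give short proofs of their realizability criteria for explicit families on the sphere and the torus.

## 1. The theorem and its known proofs

Let $S$ be the 2-sphere. As in [PP], a *branched covering* is a map between closed connected surfaces that is locally modelled, topologically, on $z\mapsto z^e$. We write $e(x)$ for the local degree at $x$. The local degrees over any point form a partition of the degree $d$.

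**Theorem 1.** *Let $f\colon S\to S$ be a branched covering of degree $d$. Suppose that $k$ divides all local degrees over two distinct points. Then the local degrees over any third point $q$ can be split into $k$ groups, each with sum $d/k$. In particular, each of them is at most $d/k$.*

The last sentence is [PP, Theorem 1.4], which we take as the main theorem of that paper. The case $k=2$ of the splitting is [PP, Theorem 1.5]. There is no restriction on the number of branch points.

### Previous proofs

The proof of Theorem 1.4 in [PP] first reduces to special branch data by factoring permutations into transpositions. It then runs two nested inductions on generalized dessins d'enfants. Theorem 1.5 has a separate proof, by checkerboard colouring and block decompositions. A special case with three branch points goes back to Boccara [B].

The simplest proof I know in the literature is the one used by Song and Xu [SX, §2.1]. By the Riemann existence theorem, one may assume that $f$ is a rational function whose zeros and poles have multiplicities divisible by $k$. Then $f=g^k$ with $\deg g=d/k$. The splitting in Theorem 1 is also known by this route: see Wei, Wu and Xu [WWX] for three branch points, and Meng, Wei and Zhou [MWZ, Theorem 1.1] in general. Pakovich obtains such factorizations for all finite rotation groups, using fibre products [P1] or analytic continuation [P2, Theorem 3.1].

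The argument with $f=g^k$ is immediate once $f$ is rational. Making $f$ rational, however, requires the theorem that every Riemann surface homeomorphic to $S$ is isomorphic to $\mathbb{CP}^1$, which rests on uniformization or Riemann–Roch. One could instead lift $f$ topologically through $z\mapsto z^k$. One must then construct the lift, extend it over the punctures, check that it is a branched covering, and compare degrees.

### What is new

The statements in this paper are known. The contribution is their proofs.

- **Theorem 1 is proved by a count in a single fibre (§2).** The proof shares one observation with lifting arguments such as that of [P2]: it suffices to check loops around the punctures. The construction of $g$, and everything needed to justify it, is replaced by one permutation of a finite set.
- **The same count proves [PP, Corollary 1.6] directly (§3).** No intermediate covering is needed.
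- **The criteria of [PP, Propositions 1.2 and 1.3] are proved briefly (§4).** The hypothesis of Theorem 1 does not hold for these families in general. For Proposition 1.2, deleting a loop and counting corners replace the original classification of seven ribbon graphs and the resulting linear systems.

This covers all the non-realizability results listed in [PP, §1]. I do not revisit the remaining result there, the existence statement Theorem 1.7, whose proof is already a few lines long.

Defining colours by transport along paths is an old device; see Izmestiev [I], who follows Fisk. For $k=2$, our colouring plays the role of the checkerboard colouring in [PP]. In [P2], balanced colourings are deduced from a factorization, whereas here the balance is proved directly.

### Facts used

Besides winding numbers, we use three elementary facts.

1. A loop at $w$ that avoids the branch points has a unique lift starting at each point of $f^{-1}(w)$. Following these lifts permutes $f^{-1}(w)$.
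2. If $U$ is a small disc around $q$, then $f^{-1}(U)$ is a disjoint union of discs $U_x$, one around each $x\in f^{-1}(q)$. Each $w\in U\setminus\{q\}$ has exactly $e(x)$ preimages in $U_x$. This is the local model.
3. The fundamental group of a finitely punctured sphere is generated by loops that follow a path to a small circle around a puncture, go round it, and return. Hence these circles generate its first homology group.

## 2. Proof of Theorem 1

Identify the target with $\mathbb C\cup\{\infty\}$ so that the two given points are $0$ and $\infty$. Let $X$ be the punctured sphere $S\setminus f^{-1}\{0,\infty\}$. For a path $\gamma$ in $X$ whose endpoints have the same image, let $W(\gamma)$ be the winding number of the loop $f\circ\gamma$ around $0$.

On a small circle around a puncture $p$, the value of $W$ is $\pm e(p)$, a multiple of $k$. By Fact 3, $k$ divides $W(\gamma)$ for every closed path $\gamma$.

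Take a small disc $U\subset\mathbb C\setminus\{0\}$ around $q$ and a point $w\in U\setminus\{q\}$. The fibre $F=f^{-1}(w)$ has $d$ points; fix one of them, $y_0$. Give each $y\in F$ the colour
$$W(\gamma)\bmod k,\qquad \gamma\text{ a path in }X\text{ from }y_0\text{ to }y.$$
By the previous paragraph, this does not depend on $\gamma$.

*Each colour occurs exactly $d/k$ times.* Take a loop at $w$ that avoids the branch points and winds once around $0$. Its lifts permute $F$, and this permutation adds $1$ to every colour.

*For each $x\in f^{-1}(q)$, the $e(x)$ points of $F\cap U_x$ have the same colour.* Any two of them are joined by a path in $U_x$. Its image is a loop in the disc $U$, so it has winding number $0$.

Now group the points $x\in f^{-1}(q)$ by the colour of $F\cap U_x$. The local degrees in each group add up to $d/k$. ∎

The hypothesis that the source is a sphere enters only through Fact 3.

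## 3. The same count with dihedral colours

**Theorem 2** ([PP, Corollary 1.6]). *Let $f\colon S\to S$ be a branched covering of degree $d$, let $k\ge2$, and let $q_1,q_2,q_3$ be distinct points. Suppose that the local degrees over $q_1$ are multiples of $k$ and those over $q_2,q_3$ are even. Then the local degrees over $q_2,q_3$ are at most $d/k$, and those over any point outside $\{q_1,q_2,q_3\}$ are at most $d/(2k)$.*

*Proof.* Put $Y=S\setminus\{q_1,q_2,q_3\}$ and $X=f^{-1}(Y)$. Given $q\ne q_1$, choose a small disc $U$ around $q$, a point $w\in U\setminus\{q\}$, and a point $y_0\in F=f^{-1}(w)$. We have
$$\pi_1(Y,w)=\langle\mu_1,\mu_2,\mu_3\mid\mu_1\mu_2\mu_3=1\rangle,$$
where $\mu_i$ goes around $q_i$. Let $\rho$ map this group onto the dihedral group $D$ of order $2k$ by sending $\mu_2,\mu_3$ to two generating reflections. Then $\rho(\mu_1)$ has order $k$.

For a path $\gamma$ in $X$ with endpoints in $F$, put $W(\gamma)=\rho([f\circ\gamma])$. A loop around a puncture $p\in f^{-1}(q_i)$ maps to a conjugate of $\mu_i^{\pm e(p)}$, which $\rho$ kills. By Fact 3, $W$ is trivial on closed paths. So $W$ colours $F$ by elements of $D$, as before.

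Every $g\in D$ is the value of $\rho$ on a loop that avoids the branch points. The lifts of that loop permute $F$ and multiply every colour on the right by $g$. Thus each colour occurs $d/(2k)$ times.

Let $x\in f^{-1}(q)$. If $q\in Y$, then $F\cap U_x$ has a single colour, as before, so $e(x)\le d/(2k)$. If $q$ is $q_2$ or $q_3$, join the points of $F\cap U_x$ by paths in $U_x\setminus\{x\}$. Their images are loops in $U\setminus\{q\}$, and $\rho$ sends all such loops into one subgroup of order $2$. Hence $F\cap U_x$ has at most two colours, and $e(x)\le d/k$. ∎

## 4. The explicit families

This section is independent of §§2–3. Consider coverings $\Sigma\to S$ of degree $2h$, with $\Sigma$ orientable and with three branch points whose partitions are $(2,\dots,2)$, $\lambda$ and $\nu$. The datum is *compatible* if $\lambda$ and $\nu$ together have $h+\chi(\Sigma)$ parts.

**Theorem 3** ([PP, Propositions 1.3 and 1.2]). *For compatible data of this form:*

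**(a)** *If $\Sigma=S$ and $\lambda$ is $(3,3,2,\dots,2)$ or $(3,2,\dots,2,1)$, the datum is realizable if and only if the largest part of $\nu$ is not $h$.*

**(b)** *If $\Sigma=S$ and $\lambda=(5,3,2,\dots,2)$, the datum is realizable if and only if $\nu$ has neither of the forms $(z,z,x,x)$ and $(3x,x,x,x)$.*

**(c)** *If $\Sigma$ is the torus and $\lambda=(5,3,2,\dots,2)$, the datum is realizable if and only if $\nu\ne(h,h)$.*

Petronio [Pe] later counted realizations of such data by enumerating dessins. Related obstructions appear in Gendron and Tahar's classification of residues of quadratic differentials [GT].

We use the classical dictionary between coverings and maps [LZ, Chapters 1–2], obtained by taking the preimage of an arc between the first two branch points. A *map* is a connected graph in $\Sigma$ whose complementary regions, the faces, are open discs. The datum is realizable if and only if there is a map in $\Sigma$ with $h$ edges, vertex valences $\lambda$ and face perimeters $\nu$. An edge counts twice in a perimeter if both of its sides lie on that face.

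We erase the vertices of valence $2$ and record them by giving the remaining edges lengths. These lengths can be any positive integers with sum $h$.

### Proof of (a)

A connected graph with valences $(3,1)$ is a loop with a tail. Its perimeters are $(a,a+2c)$ with $a,c\ge1$. These are exactly the pairs of unequal positive integers with even sum.

A connected graph with valences $(3,3)$ is a theta graph or a dumbbell. In the sphere, their perimeters are respectively
$$(a+b,\ b+c,\ c+a)\qquad\text{and}\qquad(a,\ b,\ a+b+2c).$$
Let $x\le y\le z$ have sum $2h$. This triple has the first form exactly when $z<h$, with lengths $h-x,h-y,h-z$. It has the second form exactly when $z>h$, with lengths $x,y,z-h$. ∎

Thus a triple of positive integers with even sum comes from a spherical map with valences $(3,3)$ if and only if no entry is the sum of the other two.

### Proof of (b)

Here $\nu$ has four parts. Consider a spherical map with vertices $u$ and $v$ of valences $3$ and $5$. At most three edges join $u$ to $v$, so there is a loop at $v$. Among the discs that are bounded by a loop at $v$ and do not contain $u$, take an innermost one. Any edge inside it would be another loop at $v$, so this disc is a face.

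Let $r$ be its perimeter and $p$ the perimeter of the adjacent face. Deleting the loop leaves a map with valences $(3,3)$, and replaces these two faces by one of perimeter $p-r>0$. Conversely, a loop of any length can be drawn at a corner of any face of a map with valences $(3,3)$.

By (a), therefore, $\nu$ is realizable if and only if its parts can be named $p,r,s,t$ so that
$$p>r\qquad\text{and}\qquad p-r\notin\{\,|s-t|,\ s+t\,\}.\tag{$*$}$$
The sum $(p-r)+s+t=2h-2r$ is automatically even.

For $(z,z,x,x)$, every choice with $p>r$ has $p-r=|s-t|$. For $(3x,x,x,x)$, every such choice has $p-r=s+t$. So neither is realizable.

Conversely, let the parts be $x\le y\le z\le w$, and suppose that $(*)$ fails for every naming. If $x=w$, then $\nu$ has the first form. Otherwise $(p,r)=(w,x)$ gives two cases.

- If $w-x=z-y$, then $x=y$ and $z=w$, which is the first form.
- If $w-x=y+z$, then $z-x<w-y$. So $(p,r)=(z,x)$ satisfies $(*)$ unless $z=x$. Hence $x=y=z$ and $w=3x$, which is the second form. ∎

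### Proof of (c)

Here $h\ge4$ and $\nu$ has two parts.

*The perimeters cannot be equal.* Take a map with vertices $u$ and $v$ of valences $3$ and $5$, and paint its two faces black and white. Call an edge black if both its sides are black, and white if both are white.

The colour changes an even number of times around $u$, so an odd number of ends of monochrome edges meet $u$. Some monochrome edge, say a black one, therefore joins $u$ to $v$. It gives two black corners at each vertex. This leaves at most one white corner at $u$ and at most three at $v$.

If the perimeters are equal, there is also a white edge. Each of its ends lies between two white corners. Hence it is a loop at $v$, and its two ends share a corner. In an orientable map, a loop with consecutive ends bounds a face with just one side. So the white face has just one side. But it contains both sides of the white edge, a contradiction.

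*All other pairs occur.* Join $u$ to $v$ by three edges, with ends $a,b,c$ at $u$ and corresponding ends $a',b',c'$ at $v$. Add a loop at $v$ with ends $\ell,\ell'$. Use the cyclic order $(a\,b\,c)$ at $u$ and one of the orders below at $v$. The faces are the cycles of the rule "go to the other end of the edge, then to the next end in the cyclic order".

| $j$ | order at $v$ | first face | second face |
|---|---|---|---|
| 1 | $(a'\,b'\,c'\,\ell\,\ell')$ | $(\ell')$ | $(a\,b'\,c\,\ell\,a'\,b\,c')$ |
| 2 | $(b'\,a'\,\ell\,c'\,\ell')$ | $(a'\,b)$ | $(a\,\ell\,b'\,c\,\ell'\,c')$ |
| 3 | $(a'\,b'\,\ell\,c'\,\ell')$ | $(a'\,b\,\ell)$ | $(a\,b'\,c\,\ell'\,c')$ |

Each map has Euler characteristic $2-4+2=0$, so it lies on the torus. In map $j$, the first face runs once along each of $j$ distinct edges.

Given $1\le x\le h-1$, take $j=1$ if $x=1$, take $j=3$ if $x=h-1$, and take $j=2$ otherwise. Then $x\ge j$ and $h-x\ge4-j$. Give the $j$ edges of the first face total length $x$, and the other $4-j$ edges total length $h-x$. The perimeters are $x$ and $2h-x$. ∎
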